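\documentclass[11pt]{article}

\usepackage{amsmath, amsfonts, amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}{\mathbf{P}}
\newcommand{\eind}{\stackrel{d}{=}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Power Law for Branching \\
Processes with Immigration in a Random Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Basrak and Kevei proved that, under Cram\'er's condition, the stationary law
of a subcritical branching process with immigration in a random environment
has a tail asymptotic to $Cx^{-\kappa}$ with $C>0$. We give a short proof of
this theorem, including the formula for $C$. Its only inputs are the
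Marcinkiewicz--Zygmund inequality and Blackwell's renewal theorem. An estimate
for a single generation yields a drift inequality, which gives both the
finiteness and the positivity of $C$. The positivity argument is the same for
all $\kappa>0$, and does not use Afanasyev's theorem on the maximum of a
branching process.
\end{abstract}

\section{Introduction and notation}

Since the work of Kesten, Kozlov and Spitzer \cite{KKS} on random walks in a
random environment, it has been understood that a large population in a random
environment behaves much like the solution of a linear stochastic recursion.
For such recursions Cram\'er's condition produces power tails, see Goldie
\cite{Goldie}. Basrak and Kevei \cite[Theorem 1]{BK} established the
corresponding power law for the stationary distribution of a general
subcritical branching process with immigration in a random environment, and
built on it their limit theorems for extremes and partial sums. The purpose of
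this note is to simplify the proof of that power law. Throughout, statements
from \cite{BK} are quoted and numbered as in the preprint of February 2020.

The original proof obtains moments of the stationary law from a
many-generation estimate of Buraczewski and Dyszewski \cite{BD}. It then
verifies Goldie's integrability condition under three alternative hypotheses
and applies his implicit renewal theorem. To show that the resulting constant
does not vanish, it combines a regeneration formula with Afanasyev's theorem
\cite{Afan} on the maximum of a subcritical branching process in a random
environment, itself an exact power law of the same kind. We use none of these
results. In Section~\ref{sec:one} we estimate one generation started from a
fixed number of individuals, and deduce a drift inequality. This inequality
gives the stationary law with the moment we need in Section~\ref{sec:stat},
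and the positivity of the constant in Section~\ref{sec:pos}. The tail itself,
Theorem~\ref{thm:main}, is read off from Blackwell's theorem in
Section~\ref{sec:renewal}. Finally, Section~\ref{sec:relax} notes that the
constant in \cite[Theorem 2]{BK} is positive also for $\kappa<1$, a case left
open there.

Several of the ideas are borrowed. Comparing one generation with
multiplication by the offspring mean, by means of moment inequalities for
centered sums, is the approach of \cite{BK}; see also Kevei \cite{Kevei}. The
telescoping sum in Section~\ref{sec:renewal} is Goldie's. We evaluate it on a
truncated mean, so that dominated convergence replaces his smoothing and
direct Riemann integrability arguments. The main point of the note is the
positivity proof. Buraczewski and Damek \cite{BuDa} derived positivity from
unboundedness of the support for recursions that are bounded below, pathwise,
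by an affine one. The fluctuations of the offspring sums prevent such a bound
here. Denisov, Korshunov and Wachtel \cite{DKW} obtained positive constants
for asymptotically homogeneous Markov chains by constructing a harmonic
function and passing to the Doob transform. We need only an explicit
subharmonic function and the stationarity equation. The function comes from a
familiar Lyapunov device, the correction of an almost harmonic function by a
term of lower order, used for instance in \cite{DKW2}.

We keep the notation of \cite{BK}. Let $\N=\{0,1,\ldots\}$ and let
$\xi$, $(\xi_n)_{n\in\Z}$ be i.i.d.\ environments. An environment $\xi$
specifies two laws on $\N$, the offspring law $\nu_\xi$ and the immigration
law $\nu_\xi^\circ$. Given $\xi$, let $B,A,A_1,A_2,\ldots$ be independent,
where $B$ has law $\nu_\xi^\circ$ and the others have law $\nu_\xi$. Put
\[
\Psi(k)=A_1+\cdots+A_k+B,\quad k\in\N, \qquad m=m(\xi)=\E[A\mid\xi].
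\]
The branching process is the Markov chain $X_n=\Psi_n(X_{n-1})$, where the
pairs $(\xi_n,\Psi_n)$ are independent copies of $(\xi,\Psi)$. Its transition
kernel is denoted by $P$, so that $Pf(k)=\E f(\Psi(k))$.

Our standing assumptions are that, for some $\kappa>0$,
\begin{equation}\label{eq:cramer}
\E\log m<0,\qquad \E m^\kappa=1,\qquad 0<\E B^\kappa<\infty,
\end{equation}
and that
\begin{equation}\label{eq:moment}
\E\big(\E[A^p\mid\xi]\big)^{\kappa/p}<\infty
\quad\text{for some } p>1 \text{ with } p\ge\kappa .
\end{equation}
For $\kappa>1$ we may take $p=\kappa$, and \eqref{eq:moment} just says that
$\E A^\kappa<\infty$. For $\kappa\le1$, condition (iii) of
\cite[Lemma 3]{BK} is \eqref{eq:moment} with $p=\kappa/(\kappa-\eta)$ for some
$\eta\in(0,\kappa/2]$. Thus \eqref{eq:cramer} and \eqref{eq:moment} hold in
every case covered by \cite[Theorem 1]{BK}. Note that $m$ is not a.s.\
constant, by \eqref{eq:cramer}.

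The candidate for the stationary law is obtained by running the process from
the infinite past. Let $D_i$ be the number of individuals in generation $0$
who descend from the immigrants of generation $-i$, with $D_0$ the number of
immigrants of generation $0$, and set
\begin{equation}\label{eq:series}
X_\infty=\sum_{i=0}^\infty D_i .
\end{equation}
We write $X$ for a copy of $X_\infty$ independent of $(\xi,\Psi)$, and $\pi$
for its law. The letter $c$ stands for finite constants that do not depend on
$k$ and may change from line to line.

\section{The tail of the stationary distribution}

\subsection{Estimates for one generation}\label{sec:one}

Let $\zeta_1,\zeta_2,\ldots$ be i.i.d.\ and centered, and let $p>1$. The
Marcinkiewicz--Zygmund inequality \cite[Section 10.3]{CT}, followed by
subadditivity if $p\le2$ and by Minkowski's inequality if $p>2$, gives
\begin{equation}\label{eq:MZ}
\E\Big|\sum_{i=1}^k\zeta_i\Big|^p
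\le c_p\,\E\Big(\sum_{i=1}^k\zeta_i^2\Big)^{p/2}
\le c_p\,k^{\gamma p}\,\E|\zeta_1|^p,
\end{equation}
where $\gamma=\max\{1/2,1/p\}<1$ and $c_p$ depends only on $p$.

\begin{lemma}\label{lem:one}
There exist $\beta\in(0,\kappa)$, $c_0>0$, $\rho\in(0,1)$ and $k_0\ge1$ such
that $\E m^\beta<1$ and
\begin{align}
\E\big|\Psi(k)^\kappa-(mk)^\kappa\big|&\le c_0k^\beta
&&\text{for } k\ge1, \label{eq:one}\\
\E\Psi(k)^\beta&\le\rho k^\beta
&&\text{for } k\ge k_0. \label{eq:drift}
\end{align}
\end{lemma}

\begin{proof}
Fix $k\ge1$ and put $R=\Psi(k)-mk=\sum_{i=1}^k(A_i-m)+B$. We apply
\eqref{eq:MZ} conditionally on $\xi$. Since $\kappa\le p$ and
$\E[|A-m|^p\mid\xi]\le2^p\,\E[A^p\mid\xi]$, Jensen's inequality and
\eqref{eq:moment} give
\[
\E|R|^\kappa\le c\,k^{\gamma\kappa}\,
\E\big(\E[A^p\mid\xi]\big)^{\kappa/p}+c\,\E B^\kappa\le c\,k^{\gamma\kappa}.
\]
If $\kappa\le1$, then $|\Psi(k)^\kappa-(mk)^\kappa|\le|R|^\kappa$, and
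\eqref{eq:one} holds with $\beta=\gamma\kappa$. If $\kappa>1$, the mean value
theorem, H\"older's inequality and $\|m\|_\kappa=1$ bound the left side of
\eqref{eq:one} by
\[
\kappa\,\E\big[|R|\,(mk+|R|)^{\kappa-1}\big]
\le\kappa\,\|R\|_\kappa\,(k+\|R\|_\kappa)^{\kappa-1}
\le c\,k^{\gamma+\kappa-1},
\]
so we can take $\beta=\gamma+\kappa-1$.

Let $r=\beta/\kappa\in(0,1)$. As $m$ is not constant, strict concavity gives
$\E m^\beta<(\E m^\kappa)^r=1$. By subadditivity of $x\mapsto x^r$, Jensen's
inequality and \eqref{eq:one},
\[
\E\Psi(k)^\beta
\le k^\beta\,\E m^\beta+\E\big|\Psi(k)^\kappa-(mk)^\kappa\big|^r
\le k^\beta\,\E m^\beta+(c_0k^\beta)^r .
\]
The last term is $o(k^\beta)$. Hence \eqref{eq:drift} holds for any
$\rho\in(\E m^\beta,1)$ once $k_0$ is large enough.
\end{proof}

The constants $\beta$, $c_0$, $\rho$, $k_0$ are fixed from now on. Since
$\E m^\beta<1$, the product of $n$ independent copies of $m$ tends to $0$ in
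probability as $n\to\infty$.

\subsection{Existence, moments and support}\label{sec:stat}

\begin{lemma}\label{lem:stat}
We have $\E X_\infty^\beta<\infty$. The law $\pi$ is the unique stationary
distribution of $(X_n)$, and its support is unbounded.
\end{lemma}

\begin{proof}
By \eqref{eq:drift}, $\E\Psi(k)^\beta\le\rho k^\beta+b$ for all $k\in\N$,
where $b=\max_{k<k_0}\E\Psi(k)^\beta<\infty$. So the chain started at $0$
satisfies $\E X_n^\beta\le b/(1-\rho)$ for all $n$. The partial sum
$D_0+\cdots+D_{n-1}$ is the size of generation $0$ when generation $-n$ is
empty, and therefore has law $P^n(0,\cdot)$. Monotone convergence shows that
$\E X_\infty^\beta\le b/(1-\rho)$. In particular $X_\infty$ is finite, and
$P^n(0,\cdot)\to\pi$ in total variation.

Now place $k$ individuals in generation $-n$. By the conditional Markov
inequality, they have a descendant in generation $0$ with probability at most
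\[
\E\min\{1,\,k\,m(\xi_{-n+1})\cdots m(\xi_0)\},
\]
which tends to $0$. Hence $P^n(k,\cdot)\to\pi$ in total variation for every
$k$. It follows that $\pi$ is stationary and that no other law is.

Finally, \eqref{eq:cramer} implies $\p(m>1)>0$, and
$\nu_\xi([2,\infty))>0$ whenever $m>1$. Thus
$\p(\Psi(k)\ge2k)\ge\E\,\nu_\xi([2,\infty))^k>0$ for $k\ge1$. By stationarity,
no $k\ge1$ can be the largest point in the support of $\pi$. Neither can $0$,
because $\p(X_\infty\ge1)\ge\p(B\ge1)>0$.
\end{proof}

\subsection{Positivity of Goldie's constant}\label{sec:pos}

If $\E X^\kappa$ were finite, stationarity would force
$\E[\Psi(X)^\kappa-(mX)^\kappa]$ to vanish. We split $k^\kappa$ into an
integrable part, for which this cancellation does take place, and a
subharmonic part, whose contribution is positive.

\begin{lemma}\label{lem:pos}
The variable $\Psi(X)^\kappa-(mX)^\kappa$ is integrable, and its mean is
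strictly positive.
\end{lemma}

\begin{proof}
Conditioning on $X$ and using \eqref{eq:one} and Lemma~\ref{lem:stat}, we get
\[
\E\big|\Psi(X)^\kappa-(mX)^\kappa\big|\le\E B^\kappa+c_0\,\E X^\beta<\infty .
\]
Choose $K>\max\{c_0/(1-\rho),\,k_0^{\kappa-\beta}\}$ and write
$k^\kappa=f(k)+g(k)$, where
\[
f(k)=\max\{k^\kappa-Kk^\beta,\,0\},\qquad g(k)=\min\{k^\kappa,\,Kk^\beta\}.
\]
If $f(k)=0$, then trivially $Pf(k)\ge f(k)$. If $f(k)>0$, then $k>k_0$, and
\eqref{eq:one}, \eqref{eq:drift} and $\E m^\kappa=1$ give
\[
Pf(k)\ge\E\Psi(k)^\kappa-K\,\E\Psi(k)^\beta
\ge k^\kappa-(c_0+K\rho)k^\beta>k^\kappa-Kk^\beta=f(k).
\]
So $Pf\ge f$ everywhere, with strict inequality for all large $k$. Using
$\E m^\kappa=1$ once more,
\[
\E\big[\Psi(k)^\kappa-(mk)^\kappa\big]=(Pf-f)(k)+(Pg-g)(k),\qquad k\in\N.
\]
We integrate this identity with respect to $\pi$. The second term contributes
$0$, because $\pi$ is stationary and $0\le\E g(X)\le K\,\E X^\beta<\infty$.
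The contribution of the first is strictly positive, because $\pi$ has
unbounded support.
\end{proof}

\subsection{The renewal argument}\label{sec:renewal}

We use Blackwell's theorem on the line \cite{Blackwell}, see also
\cite[Sections VI.10 and XI.9]{Feller}. Let $F$ be a nonarithmetic probability
measure on $\R$ with mean $\mu\in(0,\infty)$, and let $U=\sum_{n\ge0}F^{*n}$.
Then for every $h>0$
\begin{equation}\label{eq:blackwell}
\sup_{x\in\R}U\big((x,x+h]\big)<\infty
\qquad\text{and}\qquad
\lim_{x\to\infty}U\big((x,x+h]\big)=\frac h\mu .
\end{equation}
Below, $m^\kappa\log m$ is read as $0$ when $m=0$.

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:cramer} and \eqref{eq:moment} hold, that
$\E m^\kappa\log m<\infty$, and that $\log m$, conditioned on $m>0$, has a
nonarithmetic law. Then $(X_n)$ has exactly one stationary distribution,
namely the law of $X_\infty$ in \eqref{eq:series}, and
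\[
\lim_{x\to\infty}x^\kappa\,\p(X_\infty>x)=C
:=\frac{\E\big[\Psi(X)^\kappa-(mX)^\kappa\big]}{\kappa\,\E m^\kappa\log m}
\in(0,\infty).
\]
\end{theorem}

\begin{proof}
The first assertion is contained in Lemma~\ref{lem:stat}. Put
\[
Y=\Psi(X)^\kappa\eind X_\infty^\kappa,\qquad Y'=(mX)^\kappa .
\]
Independently of $(Y,Y')$, let $M_n$ be the product of $n$ independent copies
of $m^\kappa$, with $M_0=1$. Then $M_nY'\eind M_{n+1}Y$. The probability
measure $F(\cdot)=\E[m^\kappa;\,\log m^\kappa\in\cdot\,]$ is nonarithmetic and
satisfies $F^{*n}(\cdot)=\E[M_n;\,\log M_n\in\cdot\,]$. Its mean
$\mu=\kappa\,\E m^\kappa\log m$ is finite, and it is positive by the strict
convexity of $x\log x$. By Lemma~\ref{lem:pos}, $\E|Y-Y'|<\infty$ and
$C=\E(Y-Y')/\mu\in(0,\infty)$.

For $t>0$ and $\lambda>1$ let $\phi_t(y)=\min\{y,\lambda t\}-\min\{y,t\}$.
This function is bounded, vanishes on $[0,t]$, and is a primitive of the
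indicator of $(t,\lambda t]$. Telescoping and Fubini's theorem give
\begin{align*}
\E\phi_t(Y)-\E\phi_t(M_NY)
&=\sum_{n=0}^{N-1}\E\big[\phi_t(M_nY)-\phi_t(M_nY')\big]\\
&=\E\int_{Y'}^{Y}\sum_{n=0}^{N-1}
\E\big[M_n;\,t<M_nv\le\lambda t\big]\,\dd v ,
\end{align*}
where the integral is oriented. As $N\to\infty$, we have $\E\phi_t(M_NY)\to0$,
since $M_N\to0$ in probability, while the integrand increases to
\[
u_t(v)=U\big(\big(\log(t/v),\,\log(t/v)+\log\lambda\big]\big).
\]
By \eqref{eq:blackwell}, $u_t(v)$ is bounded uniformly in $t,v>0$, and for
each $v>0$ it tends to $\mu^{-1}\log\lambda$ as $t\to\infty$. Since
$\E|Y-Y'|<\infty$, dominated convergence applies, first in $N$ and then in
$t$, and yields
\[
\E\phi_t(Y)=\E\int_{Y'}^{Y}u_t(v)\,\dd v\longrightarrow C\log\lambda
\quad\text{as } t\to\infty .
\]
On the other hand,
\[
(\lambda-1)\,t\,\p(Y>\lambda t)\le\E\phi_t(Y)\le(\lambda-1)\,t\,\p(Y>t).
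\]
Consequently
\[
C\,\frac{\log\lambda}{\lambda-1}
\le\liminf_{t\to\infty}t\,\p(Y>t)
\le\limsup_{t\to\infty}t\,\p(Y>t)
\le C\,\frac{\lambda\log\lambda}{\lambda-1}.
\]
Letting $\lambda\downarrow1$ and putting $t=x^\kappa$ completes the proof.
\end{proof}

\begin{remark}
For $\kappa>1$, Theorem 1 of \cite{BK} requires, besides
$\E A^\kappa<\infty$, that either
$\E\big[m^{\kappa-1}(\E[A^2\mid\xi])^{1/2}\big]<\infty$ or
$\E A^{\kappa+\delta}<\infty$ for some $\delta>0$. Neither is needed above.
The reason is that H\"older's inequality is applied in Lemma~\ref{lem:one} for
fixed $k$, before averaging over the stationary law, whose moment of order
$\kappa$ is infinite.
\end{remark}

\subsection{Weaker forms of Cram\'er's condition}\label{sec:relax}

Theorem 2 of \cite{BK} gives $\p(X_\infty>x)\sim C'x^{-\kappa}L(x)$, with $L$
slowly varying and
\[
C'=\kappa^{-1}\,\E\big[\Psi(X)^\kappa-(mX)^\kappa\big],
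\]
in two further regimes. In the first, $\E m^\kappa=1$ but
$\E m^\kappa\log m=\infty$. In the second, $\E m^\kappa<1$. The inequality
$C'>0$ is proved there for $\kappa\ge1$. For $\kappa<1$ the hypotheses of that
theorem include \eqref{eq:moment} and $0<\E B^\kappa<\infty$, so the following
statement covers the remaining case.

\begin{corollary}
Assume \eqref{eq:moment} and \eqref{eq:cramer}, with $\E m^\kappa=1$ replaced
by $\E m^\kappa\le1$. Then $C'>0$.
\end{corollary}

\begin{proof}
If $\E m^\kappa=1$, this is Lemma~\ref{lem:pos}, which uses neither the
logarithmic moment nor the nonarithmetic assumption. Suppose that
$\varphi=\E m^\kappa<1$. The proof of \eqref{eq:one} is unchanged, so
$\E\Psi(k)^\kappa\le\varphi k^\kappa+c_0k^\beta$ for $k\ge1$. This is a drift
inequality of order $\kappa$, and the first two paragraphs of the proof of
Lemma~\ref{lem:stat} show that $\pi$ is stationary and $\E X^\kappa<\infty$.
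Hence $\kappa C'=(1-\varphi)\,\E X^\kappa\ge(1-\varphi)\,\E B^\kappa>0$.
\end{proof}

\end{document}
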